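\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Lemma}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Exam}[Theo]{Example}

\newcommand{\rep}{\operatorname{rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Rational accumulation points of real Schur roots]{Rational accumulation points of real Schur roots: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be an acyclic quiver and $k$ an algebraically closed field. Paquette proved that every isotropic Schur root of $Q$ is an accumulation point of real Schur roots, and that the canonical decomposition of a rational accumulation point consists of pairwise orthogonal isotropic Schur roots. We give short proofs of both statements. The first comes from the kernel and cokernel of a morphism $X\to\tau X$, and the second from an estimate on self-extensions. We also show that a rational accumulation point need not lie on the ray of a Schur root.
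\end{abstract}

\maketitle

\section*{Introduction}

The dimension vectors of the exceptional representations of an acyclic quiver are its real Schur roots. When there are infinitely many of them, their rays accumulate, and one would like to know where. For the set of all real roots, this question was studied by Hohlweg, Labb\'e and Ripoll \cite{HLR}. For real Schur roots it was taken up by Paquette \cite{Paq}, whose main theorem \cite[Theorem 5.5]{Paq} concerns the rational directions. It says that isotropic Schur roots are accumulation points and that, conversely, only pairwise orthogonal isotropic Schur roots occur in the canonical decomposition of a rational accumulation point. Both halves of his proof rest on the Derksen-Weyman algorithm for the canonical decomposition \cite{DW1}, and on Schur sequences, $\sigma$-stable decompositions and the proof of the refinement theorem of \cite{DW2}. The structure of isotropic Schur roots was pursued with similar tools in \cite{PW}.

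\medskip

We prove the same theorem without these tools, using only the standard facts collected in Section one. For the first half, let $X$ be a Schur representation with isotropic dimension vector. Up to a scalar there is one nonzero morphism $X\to\tau X$, and its kernel and cokernel turn out to be rigid and perpendicular to $X$. So either the number of vertices can be lowered, or $X\cong\tau X$ and we are in the Euclidean case. For the second half, suppose that $d$ has a strictly imaginary summand. Then all representations of dimension vector $md$ have self-extensions of order $m^2$. If $d$ were an accumulation point, adding a small direct summand to a large rigid representation would produce one with fewer.

\medskip

The morphism $X\to\tau X$ has been used before. Van Roosmalen \cite[Section 3]{vR} uses it to show that a nonzero Ext-finite hereditary category with Serre duality has an exceptional or a $1$-spherical object. Hochenegger, Kalck and Ploog \cite{HKP} call its cone the asphericity of $X$, and show that $X$ becomes spherical in the left perpendicular category of this cone. Lemma \ref{KerCoker} is a version of these ideas for quiver representations, and we give a direct proof of it. Images of morphisms $X\to\tau X$ are also used by Mousavand and Paquette \cite{MP} to construct stable modules. The dominance argument in Lemma \ref{Lower} is the one behind Kac's criterion for the canonical decomposition \cite{Kac}. Asymptotic dimensions of Hom-spaces along a ray were considered by Crawley-Boevey \cite{CB}.

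\medskip

Section two contains the estimate on self-extensions, and Section three treats isotropic Schur roots. In Section four, we deduce the theorem, and we also recover \cite[Theorem 4.3 and Corollary 5.6]{Paq}. Section five answers a question from \cite{Paq} by an example. The results of \cite{Paq} on irrational accumulation points are not considered here.

\section{Euler form, Schur roots and perpendicular categories}

Throughout, $k$ is an algebraically closed field and $Q=(Q_0,Q_1)$ is an acyclic quiver with $n$ vertices, not necessarily connected. An arrow $a$ goes from $ta$ to $ha$. We write $\rep(Q)$ for the category of finite dimensional representations, $d_M$ for the dimension vector of $M$, and $\rep(Q,d)$ for the affine space of representations of dimension vector $d$, on which $\GL_d=\prod_i\GL_{d_i}(k)$ acts. For $x\in\R^n$ put $s(x)=\sum_ix_i$, and abbreviate $s(d_M)$ to $s(M)$.

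\subsection{Euler form}

For representations $M,N$, the spaces $\Hom(M,N)$ and $\Ext^1(M,N)$ are the kernel and the cokernel of the linear map
$$\partial_{M,N}:\bigoplus_{i\in Q_0}\Hom_k(M(i),N(i))\longrightarrow\bigoplus_{a\in Q_1}\Hom_k(M(ta),N(ha))$$
that sends $(\varphi_i)_i$ to $(\varphi_{ha}M_a-N_a\varphi_{ta})_a$; see \cite{Rin}. Hence the \emph{Euler form} $\langle x,y\rangle=\sum_ix_iy_i-\sum_ax_{ta}y_{ha}$ satisfies
$$\langle d_M,d_N\rangle=\dim\Hom(M,N)-\dim\Ext^1(M,N).$$
It is non-degenerate because $Q$ is acyclic. Set $q(x)=\langle x,x\rangle$ and
$$e(M)=\dim\Ext^1(M,M).$$
We call $M$ \emph{rigid} if $e(M)=0$. The description of $\Ext^1$ as a cokernel gives the following.
\begin{enumerate}
\item[(a)] $\dim\Ext^1(M,N)\le|Q_1|\,s(M)s(N)$.
\item[(b)] The function $e$ is upper semicontinuous on $\rep(Q,d)$.
\item[(c)] If $M'$ is the restriction of $M$ to a full subquiver, extended by zero, then $e(M')\le e(M)$.
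\end{enumerate}
For (c), note that forgetting the arrows outside the subquiver induces a surjection from the cokernel of $\partial_{M,M}$ to that of $\partial_{M',M'}$.

\subsection{Schur roots and the canonical decomposition}

A representation $M$ is \emph{Schur} if $\End(M)=k$, and then $d_M$ is a \emph{Schur root}. In this case $q(d_M)=1-e(M)$, and the root is \emph{real}, \emph{isotropic} or \emph{strictly imaginary} according as $e(M)=0$, $e(M)=1$ or $e(M)\ge2$. A rigid Schur representation is \emph{exceptional}. Every rigid indecomposable is exceptional \cite[Lemma 4.1]{HR}. If $Q$ is connected and $q$ is not positive definite, then there are infinitely many real Schur roots, for instance the dimension vectors of the indecomposable preprojectives \cite[Chapter VIII]{ASS}.

By Kac \cite{Kac}, each dimension vector $d$ has a \emph{canonical decomposition} $d=\beta_1\oplus\cdots\oplus\beta_r$, in which repetitions are allowed. This means that a general representation of dimension vector $d$ is isomorphic to $B_1\oplus\cdots\oplus B_r$, where
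\begin{equation}\label{can}
B_i\text{ is Schur},\qquad d_{B_i}=\beta_i,\qquad \Ext^1(B_i,B_j)=0\ \text{ for } i\ne j.
\end{equation}
We say that the $\beta_i$ are \emph{pairwise orthogonal} if moreover $\Hom(B_i,B_j)=0$ for $i\neq j$, or equivalently, $\langle\beta_i,\beta_j\rangle=0$ for $i\ne j$.

\subsection{Accumulation points}

For a nonzero vector $x\ge0$, put $\check x=x/s(x)$. Such a vector $x$ is an \emph{accumulation point} of real Schur roots if there are pairwise distinct real Schur roots $\alpha_1,\alpha_2,\ldots$ with $\check\alpha_j\to\check x$. This depends only on the ray of $x$, and the rays of the $\alpha_j$ are pairwise distinct since $q(\alpha_j)=1$. A \emph{rational} accumulation point is one whose ray contains a dimension vector, and we represent it by such a vector. For any accumulation point we have $s(\alpha_j)\to\infty$, so that, as in \cite{HLR},
\begin{equation}\label{quadric}
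q(\check x)=\lim q(\check\alpha_j)=\lim s(\alpha_j)^{-2}=0.
\end{equation}

\subsection{Auslander-Reiten formulas and perpendicular categories}

Let $D$ be the duality of vector spaces and $\tau$ the Auslander-Reiten translate. If $X$ is indecomposable and not projective, then for every $Y$ we have \cite[IV.2.14]{ASS}
\begin{equation}\label{AR}
\Ext^1(X,Y)\cong D\Hom(Y,\tau X),\qquad \Ext^1(Y,\tau X)\cong D\Hom(X,Y).
\end{equation}
We write $Y\in X^\perp$, or $X\in{}^\perp Y$, when $\Hom(X,Y)=0=\Ext^1(X,Y)$. If $E$ is exceptional, then ${}^\perp E$ is an exact abelian subcategory closed under extensions, and it is equivalent to $\rep(Q')$ for an acyclic quiver $Q'$ with $n-1$ vertices \cite{GL,Sch1}.

\section{Strictly imaginary Schur roots}

In this section, we show that a strictly imaginary summand of $d$ forces many self-extensions, first on the ray of $d$ and then near it.

\begin{Lemma}\label{Lower}
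Let $\beta$ occur in the canonical decomposition of $d$, and let $m\ge1$. Then every $N\in\rep(Q,md)$ satisfies $e(N)\ge-m^2q(\beta)$.
\end{Lemma}

\begin{proof}
Put $\gamma=d-\beta$. Taking $m$-fold direct sums in \eqref{can}, we find $A\in\rep(Q,m\beta)$ and $B\in\rep(Q,m\gamma)$ with $\Ext^1(A,B)=0=\Ext^1(B,A)$. Consider the morphism
$$\GL_{md}\times\rep(Q,m\beta)\times\rep(Q,m\gamma)\to\rep(Q,md),\qquad(g,U,V)\mapsto g\cdot(U\oplus V).$$
Its differential at $(1,A,B)$ is surjective. Indeed, the last two factors give the diagonal blocks, and the first gives the off-diagonal blocks because $\partial_{A,B}$ and $\partial_{B,A}$ are surjective. The morphism therefore has dense image. On this image $e\ge e(U)\ge-q(m\beta)$, and by (b) the bound holds on all of $\rep(Q,md)$.
\end{proof}

\begin{Prop}\label{Padding}
Let $d$ be a nonzero dimension vector. Suppose that there are nonzero representations $M_1,M_2,\ldots$ such that, with $s_j=s(M_j)$,
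$$s_j\to\infty,\qquad d_{M_j}/s_j\to\check d,\qquad e(M_j)/s_j^2\to0.$$
Then $q(\beta)\ge0$ for every $\beta$ in the canonical decomposition of $d$.
\end{Prop}

\begin{proof}
Let $M_j'$ be the restriction of $M_j$ to the support of $d$. We still have $d_{M_j'}/s_j\to d/s(d)$. Let $m_j$ be the least positive integer with $m_jd\ge d_{M'_j}$, and choose any representation $Z_j$ of dimension vector $m_jd-d_{M_j'}$. Then
$$m_j/s_j\to1/s(d)\qquad\text{and hence}\qquad s(Z_j)/s_j\to0.$$
Since $M_j'\oplus Z_j$ has dimension vector $m_jd$, Lemma \ref{Lower}, (a) and (c) give
$$-m_j^2\,q(\beta)\le e(M_j'\oplus Z_j)\le e(M_j)+|Q_1|\,s(Z_j)\bigl(2s_j+s(Z_j)\bigr).$$
Dividing by $s_j^2$ and passing to the limit, we get $-q(\beta)/s(d)^2\le0$.
\end{proof}

\section{Isotropic Schur roots}

In this section, $\delta$ is an isotropic Schur root and $X$ is a Schur representation with $d_X=\delta$. Thus $\Ext^1(X,X)$ is one dimensional, and $X$ is not projective.

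\begin{Lemma}\label{KerCoker}
Either $X\cong\tau X$, or $X^\perp$ contains an exceptional representation.
\end{Lemma}

\begin{proof}
By \eqref{AR}, the space $\Hom(X,\tau X)$ is spanned by one nonzero morphism $f$. Also $\End(\tau X)\cong D\Ext^1(X,\tau X)\cong\End(X)$, so $\tau X$ is Schur. Let $K$, $J$ and $C$ be the kernel, image and cokernel of $f$. For every $Y$, \eqref{AR} gives
\begin{equation}\label{weight}
\langle\delta,d_Y\rangle=\dim\Hom(X,Y)-\dim\Hom(Y,\tau X),
\end{equation}
and $Y\in X^\perp$ exactly when both terms on the right vanish.

Both terms equal $1$ for $Y=X$ and for $Y=\tau X$. The same holds for $Y=J$, since $\Hom(X,J)$ and $\Hom(J,\tau X)$ are nonzero and embed in $\Hom(X,\tau X)$. By additivity, $\langle\delta,d_K\rangle=0=\langle\delta,d_C\rangle$. Now $\Hom(X,K)=0$, as $K$ is a proper subobject of the Schur representation $X$. Likewise $\Hom(C,\tau X)=0$, as $C$ is a proper quotient of the Schur representation $\tau X$. Hence $K,C\in X^\perp$ by \eqref{weight}.

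Because $\rep(Q)$ is hereditary, there are surjections
$$\Ext^1(X,K)\to\Ext^1(K,K),\qquad D\Hom(X,C)\cong\Ext^1(C,\tau X)\to\Ext^1(C,C).$$
Their sources are zero, so $K$ and $C$ are rigid. If $f$ is not an isomorphism, then one of $K,C$ is nonzero, and any of its indecomposable summands is exceptional and lies in $X^\perp$.
\end{proof}

\begin{Prop}\label{Isotropic}
The root $\delta$ is an accumulation point of real Schur roots.
\end{Prop}

\begin{proof}
We use induction on $n$. For $n=1$ there is no isotropic Schur root.

Suppose first that $X^\perp$ contains an exceptional representation $E$. Then $X$ lies in ${}^\perp E\simeq\rep(Q')$, where $Q'$ has $n-1$ vertices. The embedding $\rep(Q')\to\rep(Q)$ is exact and preserves $\Hom$ and $\Ext^1$. It therefore induces a linear map $\R^{n-1}\to\R^n$ that preserves the Euler form, hence is injective. This map sends real Schur roots to real Schur roots, and it sends an isotropic Schur root of $Q'$ to $\delta$. The statement now follows from the one for $Q'$.

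Suppose next that $X^\perp$ contains no exceptional representation. Then all $\delta_i$ are positive, since $\delta_i=0$ would put the indecomposable injective at $i$ in $X^\perp$. As $X$ is indecomposable, $Q$ is connected. By Lemma \ref{KerCoker} we have $X\cong\tau X$, so \eqref{AR} gives $\langle\delta,d_Y\rangle+\langle d_Y,\delta\rangle=0$ for all $Y$. For $Y$ simple at $i$, this says that $2\delta_i$ is the sum of the $\delta_j$ over the neighbours $j$ of $i$, counted with multiplicity. Expanding the squares, we obtain the classical identity
$$q(x)=\frac12\sum_{a\in Q_1}\delta_{ta}\delta_{ha}\left(\frac{x_{ta}}{\delta_{ta}}-\frac{x_{ha}}{\delta_{ha}}\right)^2.$$
Thus $q$ vanishes exactly on $\R\delta$. Since $Q$ is connected and $q$ is not positive definite, there are infinitely many real Schur roots. By compactness they have an accumulation point, and by \eqref{quadric} it lies on the ray of $\delta$.
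\end{proof}

\section{Accumulation points}

We can now prove the main theorem of \cite{Paq}.

\begin{Theo}[Paquette]\label{Main}
Every isotropic Schur root is a rational accumulation point of real Schur roots. Conversely, let the dimension vector $d$ be an accumulation point of real Schur roots. Then the summands of the canonical decomposition of $d$ are isotropic and pairwise orthogonal.
\end{Theo}

\begin{proof}
The first statement is Proposition \ref{Isotropic}. For the second, let $d=\beta_1\oplus\cdots\oplus\beta_r$ be the canonical decomposition, with $B_1,\ldots,B_r$ as in \eqref{can}. Take pairwise distinct real Schur roots $\alpha_j$ with $\check\alpha_j\to\check d$. The corresponding exceptional representations satisfy the hypotheses of Proposition \ref{Padding}, so $\langle\beta_i,\beta_i\rangle\ge0$ for all $i$. For $i\ne l$ we have $\langle\beta_i,\beta_l\rangle=\dim\Hom(B_i,B_l)\ge0$. By \eqref{quadric},
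$$0=q(d)=\sum_{i,l}\langle\beta_i,\beta_l\rangle,$$
so every term is zero.
\end{proof}

Two related results of \cite{Paq} follow quickly. The quiver $Q$ is \emph{at most weakly hyperbolic} if the symmetric matrix of $q$ has at most one non-positive eigenvalue, counted with multiplicity.

\begin{Cor}[{\cite[Corollary 5.6]{Paq}}]
If $Q$ is at most weakly hyperbolic, then the rational accumulation points of real Schur roots are exactly the rays of the isotropic Schur roots.
\end{Cor}

\begin{proof}
Let $d$ be a rational accumulation point. By Theorem \ref{Main}, $q$ vanishes on the span of the summands $\beta_i$ of $d$. Since $q$ is positive definite on some hyperplane, this span is a line. So $d$ lies on the ray of the isotropic Schur root $\beta_1$. The converse is part of Theorem \ref{Main}.
\end{proof}

For the next corollary, and only there, we use a result of Schofield \cite[Theorem 3.8]{Sch2}: if the canonical decomposition of a dimension vector has no strictly imaginary summand, then the same is true of its positive integer multiples.

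\begin{Cor}[{\cite[Theorem 4.3]{Paq}}]
If the canonical decomposition of $d$ has a strictly imaginary summand, then so does that of every nonzero dimension vector $x$ with $\check x$ close enough to $\check d$.
\end{Cor}

\begin{proof}
Otherwise there are dimension vectors $x_1,x_2,\ldots$ without strictly imaginary summands such that $\check x_j\to\check d$. Let $M_j$ be a general representation of dimension vector $jx_j$. It has at most $s(M_j)$ indecomposable summands, each with $e\le1$, and there are no extensions between different summands. Hence $e(M_j)\le s(M_j)$, which contradicts Proposition \ref{Padding}.
\end{proof}

\section{Concluding remarks}

Paquette asks in \cite[Section 6]{Paq} whether a positive combination of two orthogonal isotropic Schur roots can be an accumulation point without being an isotropic Schur root. It can, so the two halves of Theorem \ref{Main} cannot be merged into the statement that the rational accumulation points are the rays of the isotropic Schur roots.

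\begin{Exam}
Let $Q$ be the quiver
$$1\rightrightarrows2\longrightarrow3\longleftarrow4\leftleftarrows5.$$
For $r\ge1$, let $P$ be the exceptional Kronecker representation with a space of dimension $r-1$ at the source and $k^r$ at the sink. Define $M_r$ by placing $P\otimes k^r$ on each of the two Kronecker subquivers and $k$ at vertex $3$. For each of the two arrows into $3$, take the linear form $k^r\otimes k^r\to k$ given by the standard scalar product.

Since $\End(P)=k$, an endomorphism of $M_r$ consists of maps $1\otimes g$ and $1\otimes g'$ on the two copies of $P\otimes k^r$, together with a scalar $c$ at vertex $3$. The scalar product is non-degenerate, so $g=g'=c\cdot\mathrm{id}$. Thus $M_r$ is Schur. Its dimension vector
$$\alpha_r=(r^2-r,\ r^2,\ 1,\ r^2,\ r^2-r)$$
satisfies $q(\alpha_r)=r^2+r^2+1-2r^2=1$, so it is a real Schur root. The $\alpha_r$ accumulate to
$$d=(1,1,0,1,1)=(1,1,0,0,0)\oplus(0,0,0,1,1).$$
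The support of $d$ is disconnected, so its ray contains no Schur root.
\end{Exam}

\end{document}
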